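\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\newtheorem{df}[tw]{Definition}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill $\square$\medskip}
\newcommand{\con}{\subseteq}
\newcommand{\vep}{\varepsilon}

\title{A short proof of the stabilization of Tsirelson-type norms on $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of Pelczar's stabilization theorem for the
modified Tsirelson-type norms on $\ell_p$, $1<p<\infty$. The proof shows that every
infinite dimensional subspace of $\ell_p$ has a further one on which such a norm is
within a factor $1\pm\vep$ of an explicit multiple of the $\ell_p$ norm.
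\end{abstract}

\section{Preliminaries}

Tsirelson-type norms are defined by implicit equations, and some of them are equivalent
to the usual norm of $\ell_p$ (Bellenot \cite{b}, Argyros and Deliyanni \cite{ad}).
Since $\ell_p$ is arbitrarily distortable for $1<p<\infty$ by the theorem of Odell and
Schlumprecht \cite{os}, it is natural to ask whether these particular norms produce large
distortions. For a similar family of norms on Tsirelson's space the answer is negative
\cite{ot}.

Pelczar gave a negative answer for $\ell_p$. The main result of \cite{p}, Theorem 4.1
there, concerns the modified norms $|\cdot|_{p,r}$, $r\ge2$, whose definition is recalled
in Section 2. It says that each infinite dimensional subspace of $\ell_p$ contains an
infinite dimensional subspace on which
\begin{equation}\label{old}
4^{-6}\|x\|_p\le(\log_2r)^{1/p}\,|x|_{p,r}\le3\cdot4^7(p+q)\|x\|_p ,
\end{equation}
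where $q$ is conjugate to $p$. Her proof rounds both vectors and coefficients to an
auxiliary geometric grid, splits each vector into about $\log_2r$ parts, balances the
parts by averaging, and estimates them one by one.

We prove (\ref{old}), with constants $\frac12$ and $2q$, without the auxiliary grid or
the splitting (Theorem \ref{main}). We follow a single quantity $R(x)$, the sum of the
numbers $|x(i)|^p$ rounded down to powers of $r$. One change of variable in an integral
determines $|x|_{p,r}$ on any subspace where $R$ is nearly proportional to
$\|\cdot\|_p^p$ (Lemma \ref{estimate}). Blocks with coefficients $j^{-1/p}$ span such a
subspace (Lemma \ref{blocks}), and the logarithm in (\ref{old}) appears as a harmonic
sum. Neither step loses more than a factor $1\pm\vep$, so we also obtain the exact
constant of proportionality. No result of \cite{p} is assumed.

Several ideas come from earlier work. Lemma \ref{weights} is a form of
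\cite[Lemma 2.6]{p}, and we prove it by the usual packing argument for Kraft's inequality
\cite{k}. The plan of passing to a subsequence and adding rescaled blocks, so as to spread
the $\ell_p$ mass evenly over the scales, is that of \cite[Lemma 4.6]{p}. Averages of
dilations are also familiar from Orlicz sequence spaces \cite{lt}, and our coefficients
reflect the logarithmic law of leading digits. Section 3, which serves only to transfer the
theorem to the classical norms, uses the coding argument of Gilbert and Moore \cite{gm}.
We have not been able to consult the journal version \cite{p2} of \cite{p}. As we recall
its abstract, it states that the modified norms do not distort any subspace of $\ell_p$
and are 2-equivalent to the classical ones. We claim no priority for these two statements.

\medskip

Our notation is standard. The space $c_{00}$ consists of the finitely supported real
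sequences, and $(e_i)$ is its unit vector basis. For $E\con\N$, the vector $Ex$ agrees
with $x$ on $E$ and vanishes elsewhere. We write $E<F$ when each element of $E$ is smaller
than each element of $F$; empty sets are allowed. Nonzero vectors $u_n\in c_{00}$ form a
block sequence when $\supp u_1<\supp u_2<\dots$, and $[u_n]$ is their linear span.
Throughout, $1<p,q<\infty$ with $\frac1p+\frac1q=1$ and an integer $r\ge2$ are fixed.

\section{The norms and their norming weights}

\begin{df}
The classical norm $\|\cdot\|_{p,r}$ and the modified norm $|\cdot|_{p,r}$ on $c_{00}$ are
given by the equations
\begin{align*}
\|x\|_{p,r}&=\max\Big\{\|x\|_\infty,\ r^{-1/q}\sup_{E_1<\dots<E_r}\
 \sum_{j=1}^r\|E_jx\|_{p,r}\Big\},\\
|x|_{p,r}&=\max\Big\{\|x\|_\infty,\ r^{-1/q}\sup_{F_1,\dots,F_r\ \mathrm{disjoint}}\
 \sum_{j=1}^r|F_jx|_{p,r}\Big\}.
\end{align*}
\end{df}

\noindent\textbf{Notation.} Let $D=\{r^k:k\in\Z\}\cup\{0\}$, and let $W$ be the set of all
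$w\in c_{00}$ with values in $D$ and $\sum_iw(i)\le1$. For $x\in c_{00}$ and $w\in W$ put
$$S(x,w)=\sum_i|x(i)|\,w(i)^{1/q}.$$

\begin{lem}\label{weights}
For every $x\in c_{00}$ we have $|x|_{p,r}=\max_{w\in W}S(x,w)$.
\end{lem}

\proof We first find $w\in W$ with $|x|_{p,r}=S(x,w)$, by induction on the size of
$\supp x$. If $|x|_{p,r}=\|x\|_\infty$, a unit vector will do. Otherwise
$|x|_{p,r}=r^{-1/q}\sum_j|F_jx|_{p,r}$ for some disjoint $F_1,\dots,F_r$, and no $F_j$
contains $\supp x$ because $r^{-1/q}<1$. Choose $w_j$ for $F_jx$ by induction and take
$w=r^{-1}\sum_jF_jw_j$.

Next we show $S(x,w)\le|x|_{p,r}$ for all $x$, by induction on the least $k\ge0$ such that
the nonzero values of $w\in W$ are at least $r^{-k}$. This is clear if $w$ is zero or a
unit vector. Otherwise all $w(i)\le1/r$. Place the nonzero weights $w(i)$, largest first,
into $r$ boxes of capacity $1/r$. At each step the free room in every box is an integer
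multiple of the current weight, and the total free room is positive, so the weight fits
somewhere. This splits $\supp w$ into sets $F_1,\dots,F_r$ with $rF_jw\in W$, and by
induction
$$S(x,w)=r^{-1/q}\sum_jS(F_jx,rF_jw)\le r^{-1/q}\sum_j|F_jx|_{p,r}\le|x|_{p,r}.$$
\qed

H\"older's inequality now gives $|x|_{p,r}\le\|x\|_p$, so $|\cdot|_{p,r}$ extends to
$\ell_p$ by continuity.

\section{Comparison of $\|\cdot\|_{p,r}$ with $|\cdot|_{p,r}$}

This section is not used in the proof of Theorem \ref{main}.

\begin{lem}\label{classical}
For every $x\in c_{00}$ we have $\|x\|_{p,r}\le|x|_{p,r}\le2\|x\|_{p,r}$.
\end{lem}

\proof The first inequality follows by induction on the size of the support, since
successive sets are disjoint.

Call the intervals $[mr^{-k},(m+1)r^{-k})$, with integers $m,k\ge0$, \emph{$r$-adic}. Let
$E\con\N$ be finite, and let $I_i$, $i\in E$, be disjoint $r$-adic subintervals of an
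$r$-adic interval $I$, lying from left to right in the order of their indices. We claim
that
$$\sum_{i\in E}|x(i)|\,\big(|I_i|/|I|\big)^{1/q}\le\|x\|_{p,r}
\qquad\mbox{for all }x\in c_{00}.$$
This is clear if $E$ is empty or some $I_i$ equals $I$. Otherwise each $I_i$ lies in one of
the $r$ equal parts of $I$, which splits $E$ into sets $E_1<\dots<E_r$. By induction on
$\max_i\log_r(|I|/|I_i|)$, the sum is at most
$r^{-1/q}\sum_j\|E_jx\|_{p,r}\le\|x\|_{p,r}$.

Given $w\in W$, lay half-open intervals of lengths $2w(i)$, $i\in\supp w$, in order and
side by side in $[0,2)$. The interval with index $i$ contains an $r$-adic interval $I_i$ of
length $w(i)$, and $I_i$ lies in $[0,1)$ or in $[1,2)$. Applying the claim to these two
intervals gives $S(x,w)\le2\|x\|_{p,r}$, and Lemma \ref{weights} completes the proof. \qed

\section{Stabilization of $|\cdot|_{p,r}$}

\begin{tw}\label{main}
Let
$$c_{p,r}=\frac{q\,(r^{1/q}-1)}{(r-1)^{1/q}\,(\ln r)^{1/p}}.$$
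For every $\vep>0$, each infinite dimensional subspace $X$ of $\ell_p$ contains an infinite
dimensional subspace $Y$ such that
\begin{equation}\label{sharp}
(1-\vep)\,c_{p,r}\|x\|_p\le|x|_{p,r}\le(1+\vep)\,c_{p,r}\|x\|_p,\qquad x\in Y.
\end{equation}
For $\vep=\frac14$ this implies
\begin{equation}\label{new}
\tfrac12\|x\|_p\le(\log_2r)^{1/p}\,|x|_{p,r}\le2q\,\|x\|_p,\qquad x\in Y,
\end{equation}
and in particular {\rm(\ref{old})}.
\end{tw}

By Lemma \ref{classical}, the classical norm lies between
$\frac12(1-\vep)c_{p,r}\|x\|_p$ and $(1+\vep)c_{p,r}\|x\|_p$ on the same subspace.

\medskip

\noindent\textbf{Notation.} For $a\ge0$ let $\rho(a)$ be the largest element of $D$ not
exceeding $a$. The function $\rho$ is nondecreasing, and $\rho(ba)=b\rho(a)$ for $b\in D$.
For $x\in c_{00}$ put
$$R(x)=\sum_i\rho\big(|x(i)|^p\big).$$
Thus $R$ is additive on disjointly supported vectors, $R(\lambda x)$ is a nondecreasing
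function of $|\lambda|$, $R(r^{1/p}x)=rR(x)$, and $R(x)\le\|x\|_p^p$. We also put
$$\theta=1-\frac1r,\qquad\kappa=\frac{\theta}{\ln r},\qquad
\beta=\int_0^\infty\min\{1,\rho(t^{-p})\}\,dt .$$
Since $\int_0^\infty\min\{1,t^{-p}\}\,dt=q$, we have $1\le\beta\le q$. More precisely,
$$\beta=1+\sum_{k\ge1}r^{-k}\big(r^{k/p}-r^{(k-1)/p}\big)=\frac{\theta}{1-r^{-1/q}},
\qquad\mbox{so that}\qquad c_{p,r}=\frac q\beta\,\kappa^{1/p}.$$

The first lemma reads off the norm of a vector from the values of $R$ on its multiples.

\begin{lem}\label{estimate}
Let $x\in c_{00}$ and $\delta>0$ satisfy $\delta t^{-p}\le R(x/t)\le t^{-p}$ for all $t>0$.
Then $\delta q\le\beta\,|x|_{p,r}\le q$.
\end{lem}

\proof For $a\ge0$ and $b\in D$ we have
$$\int_0^\infty\min\{b,\rho(a^pt^{-p})\}\,dt=\beta\,a\,b^{1/q}.$$
This is trivial if $ab=0$, and otherwise follows by substituting $t=ab^{-1/p}\tau$. Hence
for every $w\in W$
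$$\beta\,S(x,w)=\int_0^\infty\sum_i\min\big\{w(i),\rho(|x(i)/t|^p)\big\}\,dt .$$
The integrand is at most $\min\{1,R(x/t)\}\le\min\{1,t^{-p}\}$, so $\beta S(x,w)\le q$.
The choice $w(i)=\rho(|x(i)|^p)$ belongs to $W$ because $R(x)\le1$. For this choice the
integrand equals $R(x/\max\{1,t\})\ge\delta\min\{1,t^{-p}\}$, so $\beta S(x,w)\ge\delta q$.
Now apply Lemma \ref{weights}. \qed

The second lemma provides a subspace of such vectors, up to scaling.

\begin{lem}\label{blocks}
Let $(u_n)$ be a block sequence with $\|u_n\|_p=1$, and let $\eta>0$. There is an infinite
dimensional subspace $Z\con[u_n]$ such that
\begin{equation}\label{flat}
(1-\eta)\,\kappa\|x\|_p^p\le R(x)\le(1+\eta)\,\kappa\|x\|_p^p,\qquad x\in Z.
\end{equation}
\end{lem}

\proof It suffices to find one nonzero $y\in[u_n]$ all of whose multiples satisfy
(\ref{flat}). Indeed, repeating this on tails of $(u_n)$ gives a block sequence of such
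vectors, and (\ref{flat}) passes to their span by additivity.

Fix $N\in\N$. Below, $j$ ranges over the integers with $N<j\le rN$, and $k$ over the
integers with $N\le k\le rN$. If $N\le a<rN$, then $\rho(a/j)$ equals $1$ for $j\le a$ and
$1/r$ for $j>a$, so
$$\sum_j\rho(a/j)=\big(\lfloor a\rfloor-N\big)+\frac{rN-\lfloor a\rfloor}{r}
=\theta\lfloor a\rfloor .$$
Consequently
\begin{equation}\label{scalar}
\Big|\sum_j\rho(a/j)-\theta a\Big|\le\frac aN .
\end{equation}
Replacing $a$ by $ra$ multiplies both sides by $r$, so (\ref{scalar}) holds for all
$a\ge0$.

The finitely many sequences $n\mapsto R\big((k/j)^{1/p}u_n\big)$ are bounded. After passing
to a subsequence of $(u_n)$ and relabelling, we may assume that each of them varies by at
most $1/(rN)$. Put
$$y=\sum_jj^{-1/p}u_j .$$
Then $R(k^{1/p}y)=\sum_jR\big((k/j)^{1/p}u_j\big)$ is within $1$ of
$\sum_jR\big((k/j)^{1/p}u_1\big)$. The latter sum is within $k/N\le r$ of $\theta k$, as we
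see by adding (\ref{scalar}) over the values $a=k|u_1(i)|^p$. Thus
$|R(k^{1/p}y)-\theta k|\le r+1$ for every $k$. By monotonicity between consecutive
integers,
$$\big|R(a^{1/p}y)-\theta a\big|\le r+2\le\frac{r+2}{N}\,a$$
for all real $a\in[N,rN]$. The inequality between the outer terms again extends to all
$a\ge0$ by scaling. Finally, $\|y\|_p^p=\sum_j1/j\to\ln r$ as $N\to\infty$. So for large $N$
the ratio $R(\lambda y)/\|\lambda y\|_p^p$ is within $\eta\kappa$ of $\theta/\ln r=\kappa$
for all $\lambda\ne0$. \qed

\noindent\textbf{Proof of Theorem \ref{main}.} Write $c=c_{p,r}$, fix $0<\eta<\frac13$, and
let $\eta'=\eta\min\{1,c\}$. For every $m$, the space $X$ contains a nonzero vector whose
first $m$ coordinates vanish. Truncating and rescaling such vectors, we choose inductively
$v_n\in X$ and a block sequence $(u_n)$ with $\|u_n\|_p=1$ and
$\|v_n-u_n\|_p\le2^{-n}\eta'$. The linear map $T:[u_n]\to X$ with $Tu_n=v_n$ satisfies
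\begin{equation}\label{pert}
|Tx-x|_{p,r}\le\|Tx-x\|_p\le\eta'\|x\|_p .
\end{equation}
In particular $T$ is injective.

Take $Z\con[u_n]$ from Lemma \ref{blocks}. If $x\in Z$ is scaled so that
$(1+\eta)\kappa\|x\|_p^p=1$, then (\ref{flat}), applied to the vectors $x/t$, gives the
hypothesis of Lemma \ref{estimate} with $\delta=1-2\eta$. For this $x$ we have
$q/\beta=(1+\eta)^{1/p}c\|x\|_p$, so the lemma yields
$$(1-2\eta)\,c\|x\|_p\le|x|_{p,r}\le(1+\eta)\,c\|x\|_p .$$
By homogeneity this holds on all of $Z$. Combining it with (\ref{pert}), we get for nonzero
$x\in Z$
$$\frac{1-3\eta}{1+\eta}\,c\le\frac{|Tx|_{p,r}}{\|Tx\|_p}\le\frac{1+2\eta}{1-\eta}\,c .$$
Hence $Y=T(Z)$ satisfies (\ref{sharp}) when $\eta$ is small enough. So does its closure in
$X$, by continuity.

It remains to note that
$$(\log_2r)^{1/p}\,c=\frac q\beta\Big(\frac{\theta}{\ln2}\Big)^{1/p}
\in\Big[\frac23,\frac{3q}2\Big],$$
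because $1\le\beta\le q$ and $\frac23\le\theta/\ln2\le\frac32$. Therefore (\ref{sharp})
with $\vep=\frac14$ gives (\ref{new}). \qed

\end{document}
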